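\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi
\numberwithin{equation}{section}
\newcommand{\UH}{\mathbb{H}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{On the optimal H\"older exponent of quasislits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A driving function with Lip-$\frac12$ seminorm at most $\sigma<4$ generates a quasislit through the Loewner equation. Rohde and Viklund conjectured that, away from time $0$, the capacity parametrization of this curve is H\"older continuous with exponent $1-\sigma^2/16$, the exponent of a logarithmic spiral. We prove the conjecture for $\sigma\le 1$, for $3.995\le\sigma<4$, and for all $\sigma<4$ when the driving function is piecewise monotone. In each case the exponent is attained. For the remaining values of $\sigma$ we determine the optimal exponent up to a factor of $6$. We also find the sharp winding rate at the tip for $\sigma\le1$.
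\end{abstract}

\section{Introduction}
The Loewner equation encodes a slit in the upper half-plane by a real function of time. A basic problem is to read the regularity of the slit from this function. Sharp answers are known for driving functions smoother than Lip-$\frac12$, where the curve gains about half a derivative \cite{Wo14,LT16}, and for Brownian motion, where the optimal H\"older exponent was determined in \cite{JVL11}.

This paper concerns the scale-invariant class Lip-$\frac12$ itself. Here the regularity of the curve depends on the size of the seminorm, and finding it is an extremal problem in which all scales contribute equally.

\subsection{The Loewner equation, quasislits, and spirals}
Let $\UH$ be the upper half-plane. Denote by $\Lambda_\sigma$ the set of functions $\lambda:[0,1]\to\mathbb R$ with $\lambda_0=0$ and $|\lambda_t-\lambda_s|\le\sigma|t-s|^{1/2}$ for all $s,t$. The Loewner chain driven by $\lambda$ is the family of conformal maps $f_t:\UH\to\UH$ solving
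\[
\partial_tf_t(z)=-\frac{2f_t'(z)}{z-\lambda_t},\qquad f_0(z)=z .
\]
By theorems of Marshall and Rohde \cite{MR05} and Lind \cite{Li05}, if $\sigma<4$ then
\[
\gamma(t)=\lim_{y\downarrow0}f_t(\lambda_t+iy)
\]
is a quasislit, that is, the image of a vertical segment under a quasiconformal self-map of $\UH$ fixing $\infty$. This formula gives the capacity parametrization of the curve. Let $\Gamma_\sigma$ be the set of curves obtained from $\Lambda_\sigma$.

The vertical slit $\gamma(t)=2i\sqrt t$ is only H\"older-$\frac12$ at $t=0$, so one excludes this time and defines
\[
\alpha_*(\sigma)=\sup\{\alpha:\text{ each }\gamma\in\Gamma_\sigma\text{ is H\"older-}\alpha\text{ on }[\epsilon,1]\text{ for all }\epsilon>0\}.
\]
The driving function
\begin{equation}\label{eq:spiral}
\lambda_t=\sigma\bigl(1-\sqrt{1-t}\,\bigr)
\end{equation}
generates an explicit curve ending in a logarithmic spiral \cite{KNK04,LMR10}. Its H\"older exponent at $t=1$ is $1-\sigma^2/16$, see \cite[Section 1.2]{SSV21}. Hence $\alpha_*(\sigma)\le1-\sigma^2/16$. The conjecture of Rohde and Viklund, recorded in \cite{SSV21}, is that
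\begin{equation}\label{eq:conj}
\alpha_*(\sigma)=1-\frac{\sigma^2}{16},\qquad 0<\sigma<4 .
\end{equation}

The estimates of Rohde, Tran and Zinsmeister \cite{RTZ18} give $\alpha_*(\sigma)>0$ for $\sigma<4$ and $\alpha_*(\sigma)\ge1-\sigma^2/4$ for $\sigma<2$. The best earlier bounds we know of are due to Schoug, Shekhar and Viklund \cite{SSV21}. They proved $\alpha_*(\sigma)\ge1-\pi^2\sigma^2/64$ for $\sigma<8/\pi$. They also gave an explicit lower bound for all $\sigma<4$, which is smaller than $e^{-2\sigma/(4-\sigma)}$ near $\sigma=4$. To our knowledge, \eqref{eq:conj} was not known for any $\sigma>0$, nor to leading order at either end of the range.

\subsection{Results}
\begin{thm}\label{main}
Let $0<\sigma<4$ and let $\gamma$ be generated by $\lambda\in\Lambda_\sigma$. The estimate
\begin{equation}\label{eq:holder}
|\gamma(t)-\gamma(s)|\le C\,t^{\frac12-\alpha}(t-s)^\alpha,\qquad 0\le s<t\le1,
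\end{equation}
holds in each of the following cases.
\begin{enumerate}[(i)]
\item $\alpha=1-\sigma^2/16$, and either $\sigma\le1$ or $\sigma\ge3.995$.
\item $\alpha=1-\sigma^2/16$, and $\lambda$ is piecewise monotone.
\item $\alpha=\frac16(1-\sigma^2/16)$.
\item $\sigma<8/\pi$ and $\displaystyle\alpha=1-\frac{\sigma^2}{16}-\frac{\sigma^4}{16(64-\pi^2\sigma^2)}$, provided this is positive.
\end{enumerate}
The constant $C$ depends only on $\sigma$ and, in (ii), on the number of intervals of monotonicity.
\end{thm}

The function \eqref{eq:spiral} is monotone, so the exponent in both (i) and (ii) is optimal.

\begin{cor}\label{cor:conj}
The Rohde--Viklund conjecture \eqref{eq:conj} holds for $\sigma\in(0,1]\cup[3.995,4)$, and the supremum defining $\alpha_*(\sigma)$ is attained there. For every $\sigma<4$,
\[
\frac16\Bigl(1-\frac{\sigma^2}{16}\Bigr)\le\alpha_*(\sigma)\le1-\frac{\sigma^2}{16}.
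\]
\end{cor}

We do not prove the conjecture for general driving functions when $1<\sigma<3.995$. Part (iv) comes close in the lower part of this interval. For instance, it gives $0.709\le\alpha_*(2)\le0.75$, where the earlier lower bound was $0.383$.

The spiral is also extremal for the winding at the tip.

\begin{cor}\label{cor:wind}
Let $\lambda\in\Lambda_\sigma$ with $\sigma\le1$. Then for $0<t,y\le1$,
\[
|\arg f_t'(\lambda_t+iy)|\le\frac{\sigma\sqrt{16-\sigma^2}}{8}\log\frac1y+C(\sigma),
\]
and the coefficient of the logarithm cannot be lowered.
\end{cor}

For small $\sigma$ this coefficient is asymptotic to $\sigma/2$, compared with $\pi\sigma/4$ in \cite{SSV21}.

Let us describe the proofs. The size of $f_t'$ near the tip is governed by an integral of the angle between the reverse Loewner flow and the imaginary axis. The bounds of \cite{SSV21} come from the maximum of this angle, and it is suggested there that the sharp exponent requires an estimate of the integral itself. For driving functions of finite energy such an estimate was given by Friz and Shekhar \cite{FS17}, but Lip-$\frac12$ functions generally have infinite energy.

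We show that while the flow stays on one side of the axis, it outperforms the spiral by at most an additive constant. The difficulty is that the flow may cross the axis at every scale and collect such a constant each time. For $\sigma$ near $4$ the constant is small, and we compare it with the cost of leaving the axis and returning (Section~\ref{large}). For small $\sigma$ we treat all crossings together. We integrate the driving function against a test function, which is built from the flow by solving a differential equation backwards in time (Section~\ref{small}). Theorem~\ref{main} and Corollary~\ref{cor:wind} are deduced in Section~\ref{regularity}, and Section~\ref{remarks} contains some further comments.

\section{Preliminaries}\label{prel}
Throughout, $0<\sigma<4$, $\lambda\in\Lambda_\sigma$, and
\[
k=\frac\sigma4=\sin\omega,\qquad 0<\omega<\frac\pi2 .
\]
The conjectured exponent is thus $1-k^2=\cos^2\omega$. We write $x_\pm=\max(\pm x,0)$ and set $\sgn0=0$.

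We use the reverse flow as in \cite{RTZ18,SSV21}. Fix $0<t,y\le1$. For $0\le s\le t$ put $\beta_s=\lambda_t-\lambda_{t-s}$ and
\begin{equation}\label{eq:Z}
Z_s=X_s+iY_s=f_{t-s}^{-1}\bigl(f_t(\lambda_t+iy)\bigr)-\lambda_{t-s}.
\end{equation}
Then $\beta$ has Lip-$\frac12$ seminorm at most $\sigma$, and
\begin{equation}\label{eq:flow}
Z_s=iy+\beta_s-\int_0^s\frac{2\,dr}{Z_r},\qquad
\log f_t'(\lambda_t+iy)=\int_0^t\frac{2\,ds}{Z_s^2}.
\end{equation}
Define
\[
\theta_s=\arctan\frac{X_s}{Y_s},\qquad \tau_s=\frac{Y_s^2}4,\qquad U_s=\int_0^s\frac{2X_r}{|Z_r|^2}\,dr .
\]
With a dot denoting $d/ds$, the first equation in \eqref{eq:flow} gives
\begin{equation}\label{eq:basic}
\beta=X+U,\qquad \dot\tau=\cos^2\theta,\qquad X\dot U=2\sin^2\theta .
\end{equation}
Replacing $\lambda$ by $-\lambda$ changes the signs of $\beta,X,U,\theta$ and leaves $\tau$ unchanged.

The quantity to be estimated is
\[
H_\alpha(a,b)=\int_a^b(\alpha-\cos^2\theta_s)\,d\log\tau_s .
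\]
Indeed, the real and imaginary parts of the second equation in \eqref{eq:flow} are
\begin{align}
|f_t'(\lambda_t+iy)|&=(Y_t/y)^{1-2\alpha}\,e^{H_\alpha(0,t)},\label{eq:der}\\
\arg f_t'(\lambda_t+iy)&=-\int_0^t\sin\theta_s\cos\theta_s\,d\log\tau_s .\label{eq:arg}
\end{align}
We need the following known bounds.

\begin{lem}\label{known}
\begin{enumerate}[(a)]
\item \textup{(\cite[Lemma 2.1 and Theorem 3.1]{RTZ18})} There is $c_\sigma>0$, depending only on $\sigma$, such that
\[
|X_s|\le\sigma\sqrt s,\qquad y^2+c_\sigma s\le Y_s^2\le y^2+4s .
\]
\item \textup{(\cite[Proposition 3.1]{SSV21})} If $\sigma<8/\pi$, then $|X_s|/Y_s\le\pi\sigma/\sqrt{64-\pi^2\sigma^2}$. Equivalently,
\[
\cos^2\theta_s\ge n_0:=1-\frac{\pi^2\sigma^2}{64}.
\]
\end{enumerate}
\end{lem}

\subsection{Logarithmic time}
Let $S=s+y^2/4$ and $u=\log S$, and let $[u_0,u_1]$ be the interval corresponding to $0\le s\le t$. Consider the scale-invariant variables
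\[
v=\frac{X}{2\sqrt S},\qquad n=\frac\tau S,\qquad m=\frac1{v^2+n}
\]
as functions of $u$, and let a prime denote $d/du$. Then
\begin{equation}\label{eq:logtime}
\begin{gathered}
\sin^2\theta=mv^2,\qquad\cos^2\theta=mn,\qquad n'=n(m-1),\\
d\log\tau=m\,du,\qquad dU=mv\sqrt S\,du .
\end{gathered}
\end{equation}
We have $|v|\le2k$ and $0<n\le1=n(u_0)$. If $\sigma<8/\pi$, integrating $\dot\tau\ge n_0$ also gives $n\ge n_0$.

By \eqref{eq:logtime},
\[
\cos^2\theta\,d\log\tau=nm^2\,du=\bigl(1-mv^2+n(m-1)^2+n'\bigr)\,du .
\]
This is the completion of the square that proves Hardy's inequality. Since $\log(\tau_t/\tau_0)\le u_1-u_0$, we get for every $\alpha>0$
\begin{equation}\label{eq:HJ}
H_\alpha(0,t)\le1+J+(\alpha-1+k^2)(u_1-u_0),
\end{equation}
where
\[
J=\int_{u_0}^{u_1}\bigl(mv^2-k^2-n(m-1)^2\bigr)\,du .
\]

\section{The sharp bound in the range $0<\sigma\le1$}\label{small}
The goal of this section is the following proposition.

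\begin{prop}\label{prop:small}
We have $H_\alpha(0,t)\le2$ in each of these cases:
\begin{enumerate}[(a)]
\item $\sigma\le1$ and $\alpha=1-k^2$;
\item $\sigma<8/\pi$ and $\alpha=1-k^2-k^4/(4n_0)>0$.
\end{enumerate}
\end{prop}

The Lip-$\frac12$ condition enters through two lemmas. For $x\in\mathbb R$ set
\[
\rho(x)=(k-|x|)_+,\qquad
j(x)=\begin{cases}2k-|x|,&|x|\le k,\\ k^2/|x|,&|x|\ge k.\end{cases}
\]
Then
\begin{equation}\label{eq:j}
|x|\,j(x)=k^2-\rho(x)^2=\max_{0\le z\le|x|}(2kz-z^2).
\end{equation}
The first lemma is proved by splitting a test function along its level sets. This is the idea behind the Korneichuk--Stechkin lemma of approximation theory, see e.g.\ \cite{BBK20}.

\begin{lem}\label{test}
Let $\psi\in C^1[u_0,u_1]$ with $\psi(u_1)=0$, and put $r=\psi/2-\psi'$. Then
\[
\int_{u_0}^{u_1}(2rv+m\psi v)\,du\le\int_{u_0}^{u_1}\bigl(\psi^2+2j(\psi)\,(r\sgn\psi)_+\bigr)\,du .
\]
\end{lem}

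\begin{proof}
Regard all functions as functions of $S$, and let $\phi=\psi/\sqrt S$. Then $d\phi/dS=-rS^{-3/2}$. Since $X$ vanishes at the left endpoint and $\phi$ at the right one, integration by parts and \eqref{eq:logtime} give
\[
\int\phi\,d\beta=-\int X\,d\phi+\int\phi\,dU=\int(2rv+m\psi v)\,du .
\]
We now bound $\int\phi\,d\beta$ using only the seminorm of $\beta$. For this purpose we may assume that $\beta$ is smooth. Indeed, extending $\beta$ by constants and mollifying does not increase the seminorm, and the integral is continuous under uniform convergence of $\beta$.

Writing $\phi=\int_0^\infty\sgn\phi\cdot\mathbf 1_{\{|\phi|>h\}}\,dh$, we obtain
\begin{equation}\label{eq:layers}
\int\phi\,d\beta\le\int_0^\infty\sum 4k\sqrt{b-a}\;dh,
\end{equation}
where the sum is over the components of $\{|\phi|>h\}$ and $0<a<b$ are their endpoints. Because $\phi$ vanishes at the right end of its domain, $|\phi(b)|=h$ for each component. Hence
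\[
z:=h\sqrt{b-a}\le h\sqrt b=|\psi(b)| .
\]
By \eqref{eq:j}, $4kz\le2z^2+2|\psi(b)|\,j(\psi(b))$. Dividing by $h$,
\[
4k\sqrt{b-a}\le2h(b-a)+2\sqrt b\,j(\psi(b)).
\]
The first term contributes $\int\phi^2\,dS=\int\psi^2\,du$ to \eqref{eq:layers}. By Sard's theorem, for almost every $h$ the derivative of $|\phi|$ is negative at each right endpoint $b$. So, by the change of variables $h=|\phi(S)|$, the second term contributes at most
\[
\int_{\{\phi\ne0\}}2\sqrt S\,j(\psi)\Bigl(\frac{d|\phi|}{dS}\Bigr)_-dS=\int2j(\psi)\,(r\sgn\psi)_+\,du .\qedhere
\]
\end{proof}

The second lemma says that $v$ needs a definite amount of time to move away from $0$.

\begin{lem}\label{cross}
Suppose $u_0\le a<b\le u_1$, $v(a)\le0$ and $v(b)\ge p>0$. Then
\[
\int_a^b\bigl(v(p-v)\bigr)_+\,du\ge\frac{p^4}{32k^2}.
\]
\end{lem}

\begin{proof}
For $0<h<p^2/4$, let $0<v_1<v_2<p$ be the roots of $x(p-x)=h$. There is an interval $[a_1,b_1]\subset[a,b]$ with $v(a_1)=v_1$, $v(b_1)=v_2$, and $v_1<v<v_2$ in its interior. There $U$ increases, so the increment of $X$ is at most that of $\beta$. Thus
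\[
4k\sqrt{e^{b_1}-e^{a_1}}\ge2v_2e^{b_1/2}-2v_1e^{a_1/2}\ge2(v_2-v_1)e^{b_1/2}.
\]
Consequently the set $\{u\in[a,b]:v(p-v)>h\}$ has measure at least
\[
b_1-a_1\ge1-e^{a_1-b_1}\ge\frac{(v_2-v_1)^2}{4k^2}=\frac{p^2-4h}{4k^2}.
\]
Integrating over $0<h<p^2/4$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\sigma<8/\pi$, and fix parameters $0<\delta\le1$ and $N\ge1$.

\medskip\noindent\emph{Step 1: the test function.}
Write
\[
\xi=v-\frac\psi2,\qquad R=\frac{|\psi|}2+\delta\rho(\psi),
\]
and let $\psi$ solve
\begin{equation}\label{eq:psi}
\psi'=\frac\psi2-r,\qquad r=N\sgn(\xi)\,(|\xi|-R)_+,\qquad\psi(u_1)=0 .
\end{equation}
In other words, $\psi/\sqrt S$ is held constant while $|\xi|\le R$, and is adjusted when this condition fails. This is a penalized form of the play operator from the theory of hysteresis. The right-hand side of \eqref{eq:psi} is continuous in $u$ and globally Lipschitz in $\psi$, so there is a unique $C^1$ solution on $[u_0,u_1]$.

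If $\psi>2k$, then $\xi<\psi/2\le R$, so $r\le0$ and $\psi'>0$. The inequality $\psi>2k$ would therefore persist up to $u_1$, which is impossible. By symmetry, $|\psi|\le2k$.

\medskip\noindent\emph{Step 2: a pointwise estimate.}
Let $\Psi$ be the even, locally Lipschitz function with $\Psi(0)=0$ and
\[
\frac{d\Psi}{dx}=2\bigl(j(x)-x-\delta\rho(x)\bigr),\qquad x>0 .
\]
This derivative equals $2(2-\delta)\rho(x)$ on $(0,k]$ and is negative on $(k,\infty)$. Hence $\Psi\le2k^2<1$. Abbreviate $j=j(\psi)$ and $\rho=\rho(\psi)$, and set
\begin{align*}
E={}&\bigl[mv^2-k^2-n(m-1)^2\bigr]\\
&+\bigl[\psi^2+2j\,(r\sgn\psi)_+-2rv-m\psi v\bigr]+(\Psi\circ\psi)' .
\end{align*}
The integral of the second bracket is nonnegative by Lemma~\ref{test}, and the last term integrates to $-\Psi(\psi(u_0))$. Therefore
\begin{equation}\label{eq:JE}
J\le1+\int_{u_0}^{u_1}E\,du .
\end{equation}

Suppose $\psi>0$. Then $(\Psi\circ\psi)'=(j-\psi-\delta\rho)(\psi-2r)$. Using $j\psi=k^2-\rho^2$ and $\xi-R=v-\psi-\delta\rho$, we find
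\[
E=F-2r(\xi-R)+2j\,r_-,
\]
where
\[
F=mv(v-\psi)-n(m-1)^2-\rho^2-\delta\rho|\psi| .
\]
If $r\ge0$, then $E-F=-2N(|\xi|-R)_+^2$. If $r<0$, then $\xi<-R$ and
\[
E-F=-2N(|\xi|-R)^2+2(j-2R)\,r_- .
\]
Here $j-2R=2(1-\delta)\rho$ when $\psi\le k$, and $j-2R\le0$ when $\psi\ge k$. In all cases,
\begin{equation}\label{eq:EF}
E\le F-2N(|\xi|-R)_+^2+4(1-\delta)\rho\,(r\sgn\psi)_- .
\end{equation}
Changing the signs of $v,\psi,r$ gives \eqref{eq:EF} where $\psi<0$. At almost every point of $\{\psi=0\}$ we have $\psi'=(\Psi\circ\psi)'=0$, hence $r=0$, $|\xi|\le R$ and $E=F$. So \eqref{eq:EF} holds almost everywhere.

To estimate $F$, put
\[
A=R^2-\frac{\psi^2}4=\delta\rho\,(|\psi|+\delta\rho)\le\delta k\rho .
\]
Since $v(v-\psi)=\xi^2-R^2+A$,
\begin{align*}
F&=m(\xi^2-R^2)+(m-1)A-n(m-1)^2-(1-\delta^2)\rho^2\\
&\le m(\xi^2-R^2)+\frac{A^2}{4n}-(1-\delta^2)\rho^2\\
&\le m(\xi^2-R^2)+\eta\rho^2,\qquad\text{where }\eta=\delta^2\Bigl(1+\frac{k^2}{4n_0}\Bigr)-1 .
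\end{align*}
The quantities $m$, $|\xi|$ and $R$ are bounded in terms of $\sigma$. Thus where $|\xi|>R$,
\[
m(\xi^2-R^2)-2N(|\xi|-R)^2\le\frac{m^2(|\xi|+R)^2}{8N}\le\frac{C(\sigma)}N .
\]
Combining these bounds with \eqref{eq:EF}, we get almost everywhere
\begin{equation}\label{eq:EB}
E\le B+\eta\rho^2+\frac{C(\sigma)}N,
\end{equation}
where
\[
B=4(1-\delta)\rho\,(r\sgn\psi)_--m(R^2-\xi^2)_+ .
\]

If $\delta=1$, then $B\le0$ and $\eta\rho^2\le k^4/(4n_0)$. Inserting \eqref{eq:EB} in \eqref{eq:JE} and \eqref{eq:HJ} and letting $N\to\infty$ proves (b).

\medskip\noindent\emph{Step 3: removing the error term.}
Now let $\sigma\le1$ and take $\delta=0.99$. Then $k^2\le1/16$ and $n_0>0.84$, so $k^2/(4n_0)<0.02$ and $\eta<0$. We claim that
\begin{equation}\label{eq:B}
\int_{u_0}^{u_1}B\,du\le0 .
\end{equation}
Given this, \eqref{eq:EB} and \eqref{eq:JE} yield $J\le1$ as $N\to\infty$, and (a) follows from \eqref{eq:HJ}.

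The function $B$ can be positive only on the relatively open set $\{r\psi<0\}$. This set is covered by countably many nondegenerate components of the closed set $\{r\psi\le0\}$. It suffices to show that $\int_a^bB\,du\le0$ for each such component $[a,b]$ containing a point $u_*$ where $r\psi<0$. By symmetry, assume $\psi(u_*)>0$.

On $[a,b]$ we have $(\psi^2)'=\psi^2-2r\psi\ge0$. So $|\psi|$ is nondecreasing there, and $(r\sgn\psi)_-\le|\psi|'$ almost everywhere. Hence
\begin{equation}\label{eq:loss}
\int_a^b4(1-\delta)\rho\,(r\sgn\psi)_-\,du\le4(1-\delta)\int_0^k(k-x)\,dx=0.02\,k^2 .
\end{equation}

Moreover, $\psi>0$ on $[u_*,b]$, and in particular $b<u_1$. By maximality of $[a,b]$, the point $b$ is a limit of points where $\psi>0$ and $r>0$. Thus $\xi\ge R$ at $b$, that is,
\[
v(b)\ge\psi(b)+\delta\rho(\psi(b))\ge\delta k .
\]
At $u_*$ we have $\xi<-R$, so $v(u_*)<0$. At the points of $[u_*,b]$ where $0\le v\le\delta k$,
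\[
R^2-\xi^2=(v+\delta\rho)(\psi+\delta\rho-v)\ge v(\delta k-v),\qquad m\ge\frac1{1+k^2}\ge\frac{16}{17}.
\]
Lemma~\ref{cross} with $p=\delta k$ now gives
\[
\int_a^bm(R^2-\xi^2)_+\,du\ge\frac{16}{17}\cdot\frac{\delta^4k^2}{32}>0.028\,k^2 .
\]
This exceeds \eqref{eq:loss}, which proves \eqref{eq:B}.
\end{proof}

\section{A bound in the range $0<\sigma<4$}\label{large}
We return to the time variable $s$ and prove the following.

\begin{prop}\label{prop:large}
\begin{enumerate}[(a)]
\item If $\alpha=(1-k^2)/6$, then $H_\alpha(0,t)\le2$.
\item If $\sigma\ge3.995$ and $\alpha=1-k^2$, then $H_\alpha(0,t)\le2$.
\item If $\alpha=1-k^2$ and $[0,1]$ can be divided into $L$ intervals on each of which $\lambda$ is monotone, then $H_\alpha(0,t)\le2L$.
\end{enumerate}
\end{prop}

For $0<\alpha\le1-k^2$ put $K_\alpha=4\alpha\,\omega\tan\omega$. On $[0,\pi]$ we have $\sin x\le4x(\pi-x)/\pi^2$, and hence $x\sin x\le16\pi/27$. Therefore
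\begin{equation}\label{eq:K}
K_\alpha=\frac{\alpha}{1-k^2}\,2\omega\sin2\omega\le\frac{16\pi}{27}\cdot\frac\alpha{1-k^2}<2 .
\end{equation}

The first lemma controls $H_\alpha$ while $X$ keeps its sign. Its proof rests on the positivity of the polynomial $w^2-2kw+1$. The same fact, applied to real solutions of the Loewner equation, accounts for the critical value $\sigma=4$; compare \cite{Li05,LR12}.

\begin{lem}\label{oneside}
Let $0<\alpha\le1-k^2$ and $0\le a\le p<q\le t$. Suppose that $X_a=0$, that $X\ge0$ on $[a,q]$, and that $\cos^2\theta\ge\alpha$ on $[a,p]$. Then $H_\alpha(p,q)\le K_\alpha$.
\end{lem}

Note that the last hypothesis is automatic when $p=a$.

\begin{proof}
For $a<s\le q$ let
\[
\ell=s-a,\qquad w=2k-\frac{U_s-U_a}{2\sqrt\ell}.
\]
The function $U$ is nondecreasing on $[a,q]$, and $\beta_s-\beta_a\le4k\sqrt\ell$. So \eqref{eq:basic} gives $0\le X\le2w\sqrt\ell$ and $0\le w\le2k$. Let $P(w)=w^2-2kw+1$, and note that $P\ge1-k^2\ge\alpha$. Differentiating $w$ and using $X\dot U=2\sin^2\theta$, we get
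\[
-2\ell w\dot w=w^2-2kw+w\sqrt\ell\,\dot U\ge w^2-2kw+\sin^2\theta=P(w)-\cos^2\theta .
\]
Define
\[
G_s=\alpha\int_0^{w_s}\frac{2x\,dx}{P(x)} .
\]
Since $\int_0^{2k}2x\,dx/P(x)=4\omega\tan\omega$, we have $0\le G\le K_\alpha$. Also,
\begin{equation}\label{eq:G}
-\ell\,\dot G\ge\alpha-\frac{\alpha\cos^2\theta}{P(w)}\ge\alpha-\cos^2\theta .
\end{equation}

It remains to pass from the measure $ds/\ell$ to $d\log\tau$. On $[p,q]$ set
\[
T=s-p+\frac{\tau_p}\alpha,\qquad\nu=\frac\tau T,\qquad Q=\nu-\alpha-\alpha\log\frac\nu\alpha .
\]
Then $Q\ge0$ and $Q_p=0$. We have $T\dot\nu=\cos^2\theta-\nu$ and $T\dot\tau/\tau=\cos^2\theta/\nu$, so that
\begin{equation}\label{eq:Q}
(\alpha-\cos^2\theta)\frac{T\dot\tau}\tau+T\dot Q=\alpha-\cos^2\theta-\frac{(\cos^2\theta-\nu)^2}\nu .
\end{equation}
The hypothesis on $[a,p]$ gives $\tau_p>\alpha(p-a)$. Thus $T-\ell$ is a positive constant, and $\chi=\ell/T$ is increasing with values in $[0,1]$. For $p<p_1<q$, \eqref{eq:G}, \eqref{eq:Q} and an integration by parts yield
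\begin{align*}
H_\alpha(p_1,q)&\le Q_{p_1}-\int_{p_1}^q\chi\,dG\\
&\le Q_{p_1}+\chi_{p_1}G_{p_1}+\int_{p_1}^qG\,d\chi\le Q_{p_1}+K_\alpha .
\end{align*}
Let $p_1\downarrow p$.
\end{proof}

The second lemma shows that the angle cannot be large close to a zero of $X$.

\begin{lem}\label{ends}
Suppose $X_a=X_b=0$ and $X>0$ on $(a,b)$. Then for $a\le s\le b$,
\[
\cos^2\theta_s\ge(\tau_a/\tau_s)^{4k^2}\qquad\text{and}\qquad\cos^2\theta_s\ge(\tau_s/\tau_b)^{10}.
\]
\end{lem}

\begin{proof}
Recall that $ds/d\tau=\cos^{-2}\theta=1+X^2/(4\tau)$. Since $U$ increases on $[a,b]$, we have $X_s\le4k\sqrt{s-a}$. Hence
\[
\cos^{-2}\theta\le M:=1+\frac{4k^2(s-a)}\tau,\qquad
\frac{dM}{d\log\tau}\le4k^2\cos^{-2}\theta\le4k^2M .
\]
As $M_a=1$, the first bound follows from Gr\"onwall's inequality.

For the second bound, fix $s$ and let $s_1$ be the first time in $[s,b]$ with $X_{s_1}\le2\sqrt{b-s_1}$. For $s\le r<s_1$ we have $\dot U_r\le2/X_r\le(b-r)^{-1/2}$. So by \eqref{eq:basic},
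\[
X_s\le X_{s_1}+\sigma\sqrt{s_1-s}+2\sqrt{b-s}-2\sqrt{b-s_1}\le6\sqrt{b-s}.
\]
Hence
\[
\cos^{-2}\theta\le\widetilde M:=1+\frac{9(b-s)}\tau,\qquad
-\frac{d\widetilde M}{d\log\tau}=9\cos^{-2}\theta+\widetilde M-1\le10\widetilde M .
\]
Since $\widetilde M_b=1$, Gr\"onwall's inequality applied backwards from $b$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $0<\alpha\le1-k^2$. We first show that $H_\alpha(0,t)\le2$ whenever
\begin{equation}\label{eq:crit}
K_\alpha\le\Bigl(\frac1{4k^2}+\frac1{10}\Bigr)(1-\alpha+\alpha\log\alpha).
\end{equation}
Consider a component $(a,b)$ of $\{X\ne0\}$ with $X_a=X_b=0$. By symmetry, assume $X>0$ on it. If $\cos^2\theta\ge\alpha$ throughout, then $H_\alpha(a,b)\le0$. Otherwise let $p<q$ be the first and last times in $(a,b)$ at which $\cos^2\theta=\alpha$. Lemma~\ref{oneside} gives $H_\alpha(p,q)\le K_\alpha$.

On $[a,p]$ use the variable $x=\log(\tau_s/\tau_a)$. By Lemma~\ref{ends}, $\cos^2\theta\ge\max(\alpha,e^{-4k^2x})$ on this interval, and $e^{-4k^2x}\le\alpha$ at $s=p$. Therefore
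\[
-H_\alpha(a,p)\ge\int_0^\infty\bigl(e^{-4k^2x}-\alpha\bigr)_+\,dx=\frac{1-\alpha+\alpha\log\alpha}{4k^2}.
\]
In the same way, $-H_\alpha(q,b)\ge(1-\alpha+\alpha\log\alpha)/10$. So \eqref{eq:crit} implies $H_\alpha(a,b)\le0$.

On $\{X=0\}$ the integrand of $H_\alpha$ is negative. Since $X_0=0$, the only remaining part of $[0,t]$ is a possible last component $(a,t]$ of $\{X\ne0\}$. By Lemma~\ref{oneside} with $p=a$, it contributes at most $K_\alpha<2$.

We now check \eqref{eq:crit} in cases (a) and (b). The minimum of $\alpha\log\alpha+2\alpha$ is $-e^{-3}$, so
\[
1-\alpha+\alpha\log\alpha\ge0.95-3\alpha .
\]
In case (a), \eqref{eq:K} gives $K_\alpha\le8\pi/81<0.32$. The right-hand side of \eqref{eq:crit} is at least
\[
\Bigl(\frac1{4k^2}+\frac1{10}\Bigr)\Bigl(0.45+\frac{k^2}2\Bigr)=\frac{0.1125}{k^2}+0.17+0.05\,k^2 .
\]
This is decreasing in $k\in(0,1]$, and so it is at least $0.3325$.

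In case (b), $\alpha=\cos^2\omega\le2(1-k)\le1/400$. Hence $K_\alpha=4\omega\sin\omega\cos\omega\le\pi/10<0.32$. The right-hand side of \eqref{eq:crit} is at least $0.35\cdot0.94>0.32$.

Finally we prove (c). Suppose $\beta$ is nondecreasing on an interval. Then $X$ cannot become negative after a zero in that interval. Indeed, if $X_a=0$ and $X<0$ on $(a,s]$, then
\[
X_s=(\beta_s-\beta_a)-(U_s-U_a)>0,
\]
a contradiction. The symmetric statement holds where $\beta$ is nonincreasing. Cut $[0,t]$ at the first zero of $X$ in each of the closed intervals of monotonicity of $\beta$ that contains a zero. This gives at most $L$ intervals. Each begins at a zero of $X$, and on each either $X\ge0$ or $X\le0$. By Lemma~\ref{oneside} and \eqref{eq:K}, each contributes at most $2$.
\end{proof}

\section{H\"older regularity and winding}\label{regularity}
\subsection{H\"older exponents}
The passage from a derivative bound to a modulus of continuity is standard, see \cite{JVL11,SSV21}. We include it to show that no part of the exponent is lost. The constant $C$ may change from line to line.

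\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor:conj}]
Note that
\[
\frac{k^4}{4n_0}=\frac{\sigma^4}{16(64-\pi^2\sigma^2)} .
\]
So in each of the cases (i)--(iv), Proposition~\ref{prop:small} or Proposition~\ref{prop:large} bounds $H_\alpha(0,t)$ from above, uniformly in $t$ and $y$. For $y\le\sqrt t$, Lemma~\ref{known} shows that $Y_t$ is comparable to $\sqrt t$. Then \eqref{eq:der} and an integration in $y$ give
\begin{equation}\label{eq:tip}
y|f_t'(\lambda_t+iy)|+|f_t(\lambda_t+iy)-\gamma(t)|\le C\,t^{\frac12-\alpha}y^{2\alpha},\qquad0<y\le\sqrt t .
\end{equation}

Suppose $t/2\le s<t$, and take $y=\sqrt{t-s}\le\sqrt s$. By \eqref{eq:Z},
\[
f_t(\lambda_t+iy)=f_s(\lambda_s+Z_{t-s}).
\]
By Lemma~\ref{known}, $|X_{t-s}|\le4y$ and $y\le Y_{t-s}\le\sqrt5\,y$. So $Z_{t-s}$ is at bounded hyperbolic distance from $iy$, and Koebe's distortion theorem gives
\[
|f_t(\lambda_t+iy)-f_s(\lambda_s+iy)|\le Cy|f_s'(\lambda_s+iy)| .
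\]
Applying \eqref{eq:tip} at the times $s$ and $t$ proves \eqref{eq:holder} for $s\ge t/2$. If $s<t/2$, summing this bound over dyadic intervals gives $|\gamma(t)-\gamma(s)|\le C\sqrt t$, which again implies \eqref{eq:holder}.

The corollary follows from (i), (iii) and the upper bound on $\alpha_*(\sigma)$ given by the spiral \eqref{eq:spiral}.
\end{proof}

\subsection{Winding rates}
\begin{proof}[Proof of Corollary \ref{cor:wind}]
Let $\alpha=\cos^2\omega$. By the inequality of arithmetic and geometric means,
\begin{align*}
2|\sin\theta\cos\theta|&\le\tan\omega\cos^2\theta+\cot\omega\sin^2\theta\\
&=\sin2\omega+(\cot\omega-\tan\omega)(\alpha-\cos^2\theta).
\end{align*}
Here $\cot\omega>\tan\omega$, since $\sigma\le1$. So \eqref{eq:arg} and Proposition~\ref{prop:small}(a) give
\[
|\arg f_t'(\lambda_t+iy)|\le\sin2\omega\,\log\frac{Y_t}y+\cot\omega .
\]
As $Y_t\le\sqrt5$ and $\sin2\omega=\sigma\sqrt{16-\sigma^2}/8$, this is the stated bound.

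To see that it is sharp, take the driving function \eqref{eq:spiral} and $t=1$, so that $\beta_s=\sigma\sqrt s$. Then $\zeta=Z_s/(2\sqrt s)$ depends only on $s/y^2$ and solves
\[
\frac{d\zeta}{d\log s}=k-\frac12\Bigl(\zeta+\frac1\zeta\Bigr).
\]
This equation generates a semigroup of holomorphic self-maps of $\UH$ with fixed point $ie^{-i\omega}$. At that point the derivative of the right-hand side has real part $-\cos^2\omega<0$. By the Schwarz lemma, $\zeta\to ie^{-i\omega}$ exponentially fast in $\log(s/y^2)$. Hence \eqref{eq:flow} gives
\[
\log f_1'(\lambda_1+iy)=\frac12\int_{y^2}^1\frac{ds}{s\,\zeta^2}+O(1)=-e^{2i\omega}\log\frac1y+O(1).
\]
Taking imaginary parts shows that the coefficient $\sin2\omega$ is attained.
\end{proof}

\section{Additional remarks}\label{remarks}
A curve that is H\"older-$\alpha$ on each interval $[\epsilon,1]$ has Hausdorff dimension at most $1/\alpha$. Theorem~\ref{main}(i) therefore has the following consequence.

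\begin{cor}
If $\gamma\in\Gamma_\sigma$ with $\sigma\le1$, then
\[
\dim_H\gamma[0,1]\le\frac{16}{16-\sigma^2}=1+\frac{\sigma^2}{16}+O(\sigma^4).
\]
\end{cor}

The coefficient obtained in \cite{SSV21} was $\pi^2/64$. That paper also observed that the coefficient $1/16$ would follow from Smirnov's theorem \cite{Smi10} if Tran's holomorphic motion of Loewner curves \cite{Tr17} existed for all complex driving functions of seminorm less than $4$. That hypothesis has since been shown to be false \cite{LU21,Br25}. Our proof uses no quasiconformal extension, and we do not claim that the dimension bound is sharp.

Finally, Lemma~\ref{oneside} restricts what a counterexample to \eqref{eq:conj} in the range $1<\sigma<3.995$ could look like. For every $\sigma<4$, the sharp derivative bound holds up to a factor $e^2$ for each interval on which $X$ keeps its sign. So to lower the exponent, the reverse flow started at $iy$ must cross the imaginary axis at least a constant times $\log(1/y)$ times, for arbitrarily small $y$. The thresholds $1$ and $3.995$ come from comparing \eqref{eq:loss} with Lemma~\ref{cross} and from \eqref{eq:crit}. Neither threshold has been optimized.

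\end{document}
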